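\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Rid}{\operatorname{Rid}}
\newcommand{\Val}{\operatorname{Val}}

\begin{document}

\title[Area and perimeter in the Kneser-Poulsen problem]{Area and perimeter in the Kneser-Poulsen problem on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorbovickis proved that a simply connected union of disks in the sphere or the hyperbolic plane gains no area when the centers are contracted. His proof moves all disks inscribed in the union. We prove sharp bounds for both the area and the perimeter of the resulting set. They hold for maps between arbitrary complete Riemannian surfaces, whose curvature may vary and change sign, and for domains of any topology. In the Euclidean and hyperbolic planes they show that area, perimeter and isoperimetric deficit cannot increase as long as no hole is filled. For a constant map the perimeter bound is Bonnesen's inequality.

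51M16 (51M25, 52A40, 53C20)
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kneser-Poulsen conjecture}
The following problem goes back to Poulsen~\cite{Poulsen} and Kneser~\cite{Kneser}.

\begin{conj}\label{KP}
Let $p_1,\dots,p_l$ and $q_1,\dots,q_l$ be points of $\bbE^n$, $\bbS^n$ or $\bbH^n$ with $d(q_i,q_j)\le d(p_i,p_j)$ for all $i,j$. Then for any radii $r_i$, the volume of $\bigcup B(q_i,r_i)$ is at most that of $\bigcup B(p_i,r_i)$.
\end{conj}

Bezdek and Connelly~\cite{BC} settled the case of $\bbE^2$, and that of $n+3$ balls in $\bbE^n$. The latter number was recently raised to $n+4$ by Wu and Peng~\cite{WP} and to $n+5$ by Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR}.

Our starting point is the theorem of Gorbovickis~\cite{Gor}: the conjecture holds in $\bbS^2$ and $\bbH^2$ when the initial union has a simply connected interior $U$. He extends the rearrangement to a contraction $f$ and moves by $f$ all maximal disks of $U$, whose centers form a tree called the central set. Induction on this tree shows that the union $U_f$ of the moved disks has no more area than $U$. Csik\'os and Horv\'ath~\cite{CH} adapted the induction to intersections of disks in $\bbH^2$ and to the perimeter of the convex hull of a family of disks.

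Two negative results limit the possible generalizations. First, Conjecture~\ref{KP} fails in complete connected manifolds of nonconstant curvature~\cite{CK}. Second, it fails for boundary length. The perimeter of a union of congruent disks is monotone along continuous contractions~\cite{Bol68,BC}, but an example of Habicht and Kneser shows that a general contraction can increase it (see~\cite{BC}, and~\cite{AL} for a recent discussion).

\subsection{Main results}
We show that the set $U_f$ obeys sharp inequalities in both of these directions.

Let $M$ and $N$ be smooth complete connected Riemannian surfaces with Gaussian curvatures $K_M$ and $K_N$. Let $U\subsetneq M$ be nonempty, open and relatively compact. Put
\[
r(x)=d(x,M\setminus U),\qquad R=\max r,
\]
so that $R$ is the inradius of $U$. Let $f\colon U\to N$ be a \emph{short} map, that is, one that does not increase the length of any curve in $U$. Writing $B(p,\rho)$ for an open metric disk, we set
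\[
U_f=\bigcup_{x\in U}B(f(x),r(x)).
\]
The \emph{number of filled holes} is
\[
k=\dim\ker\bigl(f_*\colon H_1(U)\to H_1(U_f)\bigr),
\]
where homology is taken modulo $2$. If $U$ is simply connected, then $k=0$.

Fix any $\kappa\in\bbR$. Let $s$ be the solution of $s''+\kappa s=0$ with $s(0)=0$ and $s'(0)=1$, and let $m(t)=\int_0^t s$. In the plane of constant curvature $\kappa$, a disk of radius $t$ has perimeter $2\pi s(t)$ and area $2\pi m(t)$. Define
\[
\omega_M=\int_U(K_M-\kappa)^+,\quad
\omega_N=\int_{U_f}(\kappa-K_N)^+,\quad
\Omega=\omega_M+\omega_N+2\pi k.
\]
The perimeter $\Per$ of an open set is defined in Section~\ref{notation_sec}. For a piecewise smooth domain it is the length of the boundary.

\begin{theorem}\label{main}
Assume that $\Omega<\infty$.

(i) If $\kappa R^2\le\pi^2$, then
\[
\delta:=\Area(U)+\Omega\, m(R)-\Area(U_f)\ge 0.
\]

(ii) If $\kappa R^2<\pi^2$ and $U_f\ne N$, then
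\[
\Per(U)+\Omega\, s(R)\ge \Per(U_f)+\frac{s'(R)}{s(R)}\,\delta .
\]
In particular, $\Per(U_f)\le\Per(U)+\Omega\, s(R)$ whenever $\kappa R^2\le\pi^2/4$.
\end{theorem}

The conditions on $R$ are void for $\kappa\le0$. None of the three coefficients in $\Omega$ can be lowered, and $\pi^2/4$ cannot be raised; see Subsection~\ref{sharp_sec}.

The set $U_f$ is taken from~\cite{Gor}, but we do not use induction on the central set. Our proof belongs to the method of parallel curves of Bol~\cite{Bol}, Fiala~\cite{Fiala}, Sz.-Nagy~\cite{Nagy} and Hartman~\cite{Hartman}, in which the area of a parallel set is differentiated twice and the Gauss--Bonnet formula is applied. The new step is to apply it to a function on $U_f$ that need not be a distance function, and to compare the singular curves of this function with the central set of $U$.

\subsection{Corollaries}
We begin with the case $\Omega=0$.

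\begin{corollary}\label{zero_cor}
Assume that $K_M\le\kappa$ on $U$, that $K_N\ge\kappa$ on $U_f$, and that $k=0$.

(i) If $\kappa R^2\le\pi^2$, then $\Area(U_f)\le\Area(U)$. In particular, if $U$ is the interior of a finite union of closed disks with centers $p_i$ and radii $r_i>0$, then
\[
\Area\Bigl(\bigcup_i B(f(p_i),r_i)\Bigr)\le\Area\Bigl(\bigcup_i B(p_i,r_i)\Bigr).
\]

(ii) If $\kappa R^2\le\pi^2/4$, then $\Per(U_f)\le\Per(U)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main}. For the statement on disks, note that $r(p_i)\ge r_i$, so $B(f(p_i),r_i)\subset U_f$, and that metric circles have zero area.
\end{proof}

In $\bbS^2$ and $\bbH^2$ every contraction of the centers extends to a short map~\cite{Valentine}. Part (i) therefore contains the theorem of Gorbovickis, and it also covers unions with holes that $f$ does not fill. Part (ii) appears to be new even in the Euclidean plane.

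For simply connected domains the error terms can be made multiplicative.

\begin{corollary}\label{mult_cor}
Let $U$ be simply connected, $\omega_M<2\pi$ and $\omega_N<\infty$. If $\kappa R^2\le\pi^2$, then
\[
\frac{\Area(U_f)}{2\pi+\omega_N}\le\frac{\Area(U)}{2\pi-\omega_M}.
\]
If $\kappa R^2\le\pi^2/4$, the same inequality holds for perimeters.
\end{corollary}
\begin{proof}
Theorem~\ref{main}, applied to a constant map into the plane of curvature $\kappa$, gives $(2\pi-\omega_M)m(R)\le\Area(U)$. Use this to bound the last term of $\Area(U_f)\le\Area(U)+(\omega_M+\omega_N)m(R)$. For perimeters, replace $m$ by $s$.
\end{proof}

If $U\subset\bbE^2$ is simply connected and $f\colon U\to\bbE^2$ is constant, Theorem~\ref{main}(ii) reads
\[
R\Per(U)\ge\Area(U)+\pi R^2 .
\]
This is Bonnesen's inequality; see~\cite{BZ,Osserman} for it and for its classical versions on surfaces. For a general $f$ we obtain a Kneser-Poulsen theorem for the isoperimetric deficit.

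\begin{corollary}\label{deficit_cor}
Let $M=N$ be the plane or sphere of constant curvature $\kappa$. If $k=0$ and $\kappa R^2\le\pi^2/4$, then the quantity
\[
\Per^2-4\pi\Area+\kappa\Area^2
\]
is no larger for $U_f$ than for $U$.
\end{corollary}
\begin{proof}
Let $L,A$ and $L_f,A_f$ be the perimeters and areas of $U$ and $U_f$. We may assume $L<\infty$. Put $c=s'(R)/s(R)\ge0$. Theorem~\ref{main} gives $L-L_f\ge c(A-A_f)$ and $A\ge A_f$. (If $U_f=N$, then $A=A_f$ and $L_f=0$.)

Since $U$ contains a disk of radius $R$, we have $A=2\pi m(\rho)$ with $\rho\ge R$ and $\kappa\rho^2\le\pi^2$. The isoperimetric inequality gives $L\ge2\pi s(\rho)$. As $s'/s$ is decreasing,
\[
cL+\kappa A\ge2\pi\bigl(s'(\rho)+\kappa m(\rho)\bigr)=2\pi .
\]
The same holds for $U_f$. Hence
\[
L^2-L_f^2\ge c(L+L_f)(A-A_f)\ge\bigl(4\pi-\kappa(A+A_f)\bigr)(A-A_f).\qedhere
\]
\end{proof}

\section{Description of the method}

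Here we state two lemmas and deduce Theorem~\ref{main} from them. They are proved in Section~\ref{ridge_sec}.

\subsection{Shrinking all radii}
Define a $1$-Lipschitz function on $N$ by
\[
v(y)=\sup_{x\in U}\bigl(r(x)-d(y,f(x))\bigr)^+ .
\]
For $t\ge0$ put
\[
U_t=\{r>t\},\qquad V_t=\{v>t\}=\bigcup_{x\in U_t}B(f(x),r(x)-t),
\]
and let $a(t)=\Area(U_t)$ and $b(t)=\Area(V_t)$. Thus $U_0=U$ and $V_0=U_f$, while both sets are empty for $t\ge R$. For $t>0$ the closure of $U_t$ is a compact subset of $U$, so $V_t$ is relatively compact. Let $t_0=\inf_N v$. Then $t_0=0$ if $U_f\ne N$, and always $V_t\ne N$ for $t>t_0$.

\begin{lemma}\label{eikonal}
We have $|\nabla r|=1$ almost everywhere on $U$ and $|\nabla v|=1$ almost everywhere on $U_f$. The positive level sets of $r$ and $v$ have zero area, and $a,b$ are continuous on $(0,\infty)$.
\end{lemma}

\subsection{Comparison of second derivatives}
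The theorem is the integrated form of the following inequality.

\begin{lemma}[Comparison lemma]\label{comparison}
If $k<\infty$, then in the sense of distributions on $(t_0,\infty)$,
\begin{equation}\label{comp_eq}
b''(t)+\int_{V_t}K_N\ \le\ a''(t)+\int_{U_t}K_M+2\pi k\,\mathbf 1_{\{t<R\}}.
\end{equation}
\end{lemma}

The idea is as follows. By the Gauss--Bonnet formula, the left-hand side equals $2\pi\chi(V_t)$, plus a positive term from the ridges of the graph of $v$, minus a positive term from its valleys. The same formula applies to $r$, which has no valleys and whose ridges lie over the central set. Every ridge of $v$ is the image of a part of a ridge of $r$, and shortening a ridge reduces its contribution.

\begin{proof}[Proof of Theorem~\ref{main}]
For $t>0$ let
\[
G(t)=a(t)-b(t)+\Omega\, m\bigl((R-t)^+\bigr).
\]
This function is continuous and vanishes for $t\ge R$. By monotone convergence it tends to $G(0):=\delta\in[-\infty,\infty)$ as $t\to0$. We have $m''+\kappa m=1$ and
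\[
\int_{U_t}K_M\le\kappa a(t)+\omega_M,\qquad \int_{V_t}K_N\ge\kappa b(t)-\omega_N .
\]
So Lemma~\ref{comparison} shows that $G''+\kappa G$ is a nonnegative measure $\nu$ on $(t_0,\infty)$. It vanishes on $(R,\infty)$, and therefore
\begin{equation}\label{green}
G(t)=\int_{(t,R]}s(\tau-t)\,d\nu(\tau),\qquad t>t_0 .
\end{equation}
Indeed, the difference of the two sides solves the homogeneous equation and is zero for $t>R$.

Suppose that $\kappa R^2\le\pi^2$. Then $s\ge0$ on $[0,R]$, so $G\ge0$ on $[t_0,R]$. If $t_0>0$, then $b=\Area(N)$ on $[0,t_0]$, and $G$ is nonincreasing there. In both cases $\delta\ge0$, which proves (i).

Under the assumptions of (ii) we have $t_0=0$. For fixed $t\in(0,R)$, the ratio
\[
\frac{s(\tau-t)}{s(\tau)}=s'(t)-s(t)\frac{s'(\tau)}{s(\tau)}
\]
increases with $\tau\in[t,R]$. By~\eqref{green} and Fatou's lemma, $\int s\,d\nu\le\delta$. Using~\eqref{green} again, we get $G(t)\le\delta\, s(R-t)/s(R)$, that is,
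\begin{multline*}
b(0)-b(t)+\delta\,\frac{s(R)-s(R-t)}{s(R)}\\
\le a(0)-a(t)+\Omega\bigl(m(R)-m(R-t)\bigr).
\end{multline*}
The points of $U$ within distance $t$ of its complement fill the area $a(0)-a(t)$. Since $v(y)\le d(y,N\setminus U_f)$, the corresponding part of $U_f$ has area at most $b(0)-b(t)$. Dividing by $t$ and taking lower limits as $t\to0$ gives (ii).

Finally, $s'(R)\ge0$ if $\kappa R^2\le\pi^2/4$, and $\Per(U_f)=0$ if $U_f=N$. This gives the last assertion.
\end{proof}

\subsection{Sharpness}\label{sharp_sec}
\emph{The curvature terms.} Let $\kappa R^2<\pi^2$. Take two cones of curvature $\kappa$ with total angles $2\pi-\alpha$ and $2\pi+\beta$, and smooth them near the apexes so that $K_M\ge\kappa\ge K_N$ within distance $R$ of the apexes. Let $U$ be the disk of radius $R$ about the first apex, and let $f$ send $U$ to the second. As the smoothed regions shrink, $\omega_M\to\alpha$ and $\omega_N\to\beta$, and the inequalities of Theorem~\ref{main} and Corollary~\ref{mult_cor} become equalities.

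\emph{The term $2\pi k$.} Let $\kappa=0$, let $U$ be a band of width $2R$ on a flat cylinder of circumference $\varepsilon$, and let $f\colon U\to\bbE^2$ be constant. Then $k=1$ and $\delta=2R\varepsilon$. Equality holds in (ii), and it holds in (i) in the limit $\varepsilon\to0$.

\emph{The bound $\pi^2/4$.} Let $U$ be the complement of a geodesic arc of length $2\lambda<\pi$ in the unit sphere, and let $f\colon U\to\bbS^2$ be constant. Then $R=\pi-\lambda$ and $\Omega=0$ for $\kappa=1$, but $\Per(U_f)=2\pi\sin\lambda>4\lambda=\Per(U)$.

\emph{Holes in the plane.} The perimeter inequality needs a topological hypothesis even for contractions of all of $\bbE^2$. Choose finitely many disjoint disks $B(c_j,\rho_j)$ in the open unit disk $D$, with $\Lambda=\sum\rho_j$ as large as we like, and choose distinct unit vectors $e_j$. The short map
\[
f(x)=\sum_j(\rho_j-|x-c_j|)^+e_j
\]
sends $D$ onto a star of length $\Lambda$. Let $U$ be $D$ with a finite $\varepsilon$-net removed, so that $\Per(U)=2\pi$. The open set $U_f$ contains all but finitely many points of the star and lies in its $\varepsilon$-neighborhood. Integrating over short segments perpendicular to the arms and using Fatou's lemma, we get $\Per(U_f)\ge2\Lambda-o(1)$ as $\varepsilon\to0$.

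\subsection{The general case}
Our method does not prove Conjecture~\ref{KP} for all unions of disks, because the term $2\pi k$ remains in the area inequality. For contractions of $\bbE^2$ this term can be dropped, by~\cite{BC}. It is natural to ask whether it can be dropped whenever $M$ is simply connected and $K_M\le\kappa\le K_N$ everywhere, with $\kappa\le0$. We have not been able to decide this. The last example shows that the term cannot be dropped from Lemma~\ref{comparison}, even in the plane.

\section{Notation}\label{notation_sec}

The perimeter of an open subset $W$ of a surface $S$ is its lower inner Minkowski content,
\[
\Per(W)=\liminf_{t\to0^+}\frac1t\Area\{x\in W: d(x,S\setminus W)\le t\},
\]
with $\Per(S)=0$. A slit is counted twice and a puncture is not counted. Approximating the indicator of $W$ by $\min\{1,d(\cdot,S\setminus W)/t\}$ shows that $\Per(W)$ is at least the De Giorgi perimeter, so the usual isoperimetric inequalities apply to it.

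We write $\chi$ for the Euler characteristic and $\beta_0,\beta_1$ for the Betti numbers modulo $2$. Arc length is denoted by $\ell$, and $\dot u$ is the derivative of a function $u$ along a given arc with respect to $\ell$. For $|p|\le1$ we put
\[
\gamma(p)=2\sqrt{1-p^2}-2|p|\arccos|p| .
\]
Since $\gamma(1)=0$ and $\gamma'(p)=-2\arccos p$ on $(0,1)$, the function $\gamma$ is nonnegative and decreases with $|p|$.

A point $x\in U$ is a \emph{center for} $y\in U_f$ if $v(y)=r(x)-d(y,f(x))$. Centers exist because $\{r\ge v(y)/2\}$ is a compact subset of $U$.

\section{Ridges and valleys}\label{ridge_sec}

\subsection{Centers}
Suppose that $y$ has a center $x$ with $f(x)\ne y$. Take a point $z\neq y$ close to $y$ on a shortest geodesic from $y$ to $f(x)$. The triangle inequality gives
\begin{equation}\label{support}
v(y')\ge v(y)+d(y,z)-d(y',z)\qquad\text{for all }y'\in N .
\end{equation}
So $v$ is touched from below at $y$ by a smooth function with unit gradient. In the same way, using a shortest geodesic to $M\setminus U$, we see that $r$ is touched from above at each point of $U$ by a smooth function with unit gradient.

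\begin{proof}[Proof of Lemma~\ref{eikonal}]
By the last remark, $|\nabla r|=1$ on $U$ outside the null set $Z$ where $r$ is not differentiable. The set $f(Z)$ is null, since $f$ is locally Lipschitz.

Let $y\in U_f\setminus f(Z)$ be a point of differentiability of $v$, and let $x$ be a center for $y$. If $f(x)\ne y$, then $|\nabla v(y)|=1$ by~\eqref{support}. Otherwise $x\notin Z$, and for small $h>0$ the points $x_h=\exp_x(h\nabla r)$ satisfy
\[
d(y,f(x_h))\le h,\qquad v(f(x_h))\ge r(x_h)=v(y)+h+o(h).
\]
Again $|\nabla v(y)|=1$. The remaining assertions hold because the gradient of a Lipschitz function vanishes almost everywhere on each level set.
\end{proof}

\subsection{A Gauss--Bonnet formula}
Let $S$ be a real analytic Riemannian surface. Let $u\colon S\to[0,\infty)$ be a Lipschitz subanalytic function with compact support, such that $|\nabla u|=1$ almost everywhere on $\{u>0\}$. We use the standard finiteness properties of subanalytic sets~\cite{BM,DM}.

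The set $\{u>0\}$ splits into finitely many points (\emph{vertices}), open analytic arcs, and open sets on which $u$ is analytic. After adding finitely many vertices, we may assume that $\nabla u$ extends continuously to each arc from either side. This is because the graph of the bounded subanalytic field $\nabla u$ has a frontier of dimension at most one.

At a point of an arc, the two limits of $\nabla u$ are unit vectors with the same tangential component $\dot u$. Their normal components are therefore $\pm\sqrt{1-\dot u^2}$. After a further subdivision, each arc is of one of three types:
\begin{itemize}
\item the limits agree, and $u$ is $C^1$ near the arc;
\item the limits differ, and $u$ decreases in both normal directions (a \emph{ridge});
\item the limits differ, and $u$ increases in both normal directions (a \emph{valley}).
\end{itemize}
Let $\Rid(u)$ and $\Val(u)$ be the unions of the ridges and of the valleys. A smooth function cannot touch $u$ from below on $\Rid(u)$, nor from above on $\Val(u)$.

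\begin{lemma}\label{GB}
Let $A(t)=\Area\{u>t\}$. For every $\varphi\in C_c^\infty(0,\infty)$,
\begin{multline*}
\int\varphi''A\,dt=\int\varphi(t)\Bigl(2\pi\chi\{u>t\}-\int_{\{u>t\}}K_S\Bigr)dt\\
+\int_{\Rid(u)}\varphi(u)\gamma(\dot u)\,d\ell-\int_{\Val(u)}\varphi(u)\gamma(\dot u)\,d\ell .
\end{multline*}
\end{lemma}
\begin{proof}
In a compact coordinate rectangle, the components of $\nabla u$ are bounded and have a uniformly bounded number of intervals of monotonicity on the coordinate lines. Hence $\nabla u$ has bounded variation, and $\Delta u$ is a measure. It does not charge points, and on an arc it is given by the jump of the normal derivative \cite[Section~3.7]{AFP}.

Put $\sigma=1$ on ridges and $\sigma=-1$ on valleys, and let $J=\Rid(u)\cup\Val(u)$. The singular part of $-\Delta u$ in $\{u>0\}$ is $2\sigma\sqrt{1-\dot u^2}\,d\ell$ on $J$. Off the arcs and vertices $|\nabla u|=1$, so $-\Delta u$ is the geodesic curvature $k_g$ of the level curve $\{u=t\}$, regarded as the boundary of $\{u>t\}$. By Fubini's theorem and the coarea formula,
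\begin{equation}\label{parts}
\begin{split}
\int\varphi''A\,dt&=\int_S\varphi'(u)=\int_S\langle\nabla(\varphi\circ u),\nabla u\rangle\\
&=\int\varphi(t)\int_{\{u=t\}}k_g\,d\ell\,dt+\int_J2\sigma\varphi(u)\sqrt{1-\dot u^2}\,d\ell .
\end{split}
\end{equation}

For almost every $t>0$, the level $\{u=t\}$ contains no vertex, meets the arcs in finitely many points, all with $\dot u\ne0$, and has integrable geodesic curvature. Then $\{u\ge t\}$ is a compact surface with piecewise $C^1$ boundary and with interior $\{u>t\}$. Its corners lie on $J$. The exterior angle at a corner is the signed angle between the two gradients, which is $2\sigma\arccos|\dot u|$. The Gauss--Bonnet formula gives
\[
\int_{\{u=t\}}k_g\,d\ell=2\pi\chi\{u>t\}-\int_{\{u>t\}}K_S-\sum_{J\cap\{u=t\}}2\sigma\arccos|\dot u| .
\]
The integral of the last sum against $\varphi(t)\,dt$ equals
\[
\int_J2\sigma\varphi(u)\,|\dot u|\arccos|\dot u|\,d\ell .
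\]
Substituting into~\eqref{parts} completes the proof.
\end{proof}

\subsection{The analytic case}\label{analytic_sec}
In this subsection we assume that $M$, $N$ and their metrics are real analytic, that $U$ is subanalytic, and that $f$ is analytic in a neighborhood of $\overline U$. The distance $d(x,y)=\min\{|w|:\exp_xw=y\}$ is then subanalytic on both surfaces. Taking a maximum or minimum over a compact subanalytic set preserves subanalyticity, so $r$ and $v$ are subanalytic. By Lemma~\ref{eikonal}, the previous subsection applies to both functions. Since $r$ is touched from above at every point of $U$, we have $\Val(r)=\emptyset$.

\begin{lemma}[Ridge lemma]\label{ridge}
For every nonnegative $\varphi\in C_c^\infty(0,\infty)$,
\[
\int_{\Rid(v)}\varphi(v)\gamma(\dot v)\,d\ell\le\int_{\Rid(r)}\varphi(r)\gamma(\dot r)\,d\ell .
\]
\end{lemma}
\begin{proof}
Let $y\in\Rid(v)$. By~\eqref{support}, every center $x$ for $y$ satisfies $f(x)=y$, and hence $r(x)=v(y)$.

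We claim that $r$ is not $C^1$ near such a center. Otherwise there is an integral curve $x_h$ of $\nabla r$ with $x_0=x$. It has unit speed, and $r(x_h)=v(y)+h$. As $f$ is short, $d(y,f(x_h))\le h$ for small $h>0$. The definition of $v(y)$ gives the opposite inequality. So $x_h$ is a center for $y$ with $d(y,f(x_h))=h>0$, which is impossible.

Thus $x$ is a vertex for $r$ or lies on a ridge of $r$. It follows that the image under $f$ of the set
\[
E=\{x\in\Rid(r): f(x)\in\Rid(v),\ v(f(x))=r(x)\}
\]
contains all but finitely many points of $\Rid(v)$. The set $E$ is subanalytic, so it consists of finitely many points and arcs.

Parametrize an arc of $E$ by length, and let $\lambda\in[0,1]$ be the speed of its image under $f$. Differentiating the identity $v\circ f=r$ along the arc gives $|\dot r|=\lambda\,|\dot v\circ f|$. Hence $|\dot r|\le|\dot v\circ f|$, and
\[
\lambda\,\gamma(\dot v\circ f)\le\gamma(\dot r).
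\]
Multiply by $\varphi(r)=\varphi(v\circ f)$ and integrate over $E$. By the area formula for curves, the integral on the left is at least $\int_{\Rid(v)}\varphi(v)\gamma(\dot v)\,d\ell$.
\end{proof}

Note that $f(U_t)\subset V_t$. We put
\[
k(t)=\dim\ker\bigl(f_*\colon H_1(U_t)\to H_1(V_t)\bigr).
\]

\begin{proposition}\label{analytic_prop}
Under the assumptions of this subsection, \eqref{comp_eq} holds on $(t_0,\infty)$ with $k(t)$ in place of $k$.
\end{proposition}
\begin{proof}
For almost every $t>t_0$, the sets $U_t$ and $V_t$ are interiors of compact surfaces. They have no closed components, being proper subsets of connected surfaces. So $\chi=\beta_0-\beta_1$ for both.

The set $V_t$ is a union of connected disks centered on $f(U_t)$, whence $\beta_0(V_t)\le\beta_0(U_t)$. Also $\beta_1(V_t)\ge\beta_1(U_t)-k(t)$. Therefore
\[
\chi(V_t)\le\chi(U_t)+k(t).
\]
Now apply Lemma~\ref{GB} to $r$ and to $v$ with a nonnegative $\varphi\in C_c^\infty(t_0,\infty)$. The valley term is absent for $r$ and nonpositive for $v$. The ridge terms are compared by Lemma~\ref{ridge}.
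\end{proof}

\subsection{Arbitrary domains and maps}
To pass to the limit we need to control $k(t)$ for the approximating maps.

\begin{lemma}\label{homology}
Let $W\subset U$ be open. Suppose that every point of $U\setminus W$ can be joined to $M\setminus U$ by a path that avoids $W$. Then $H_1(W)\to H_1(U)$ is injective.
\end{lemma}
\begin{proof}
Represent a class in the kernel by a closed one-dimensional submanifold $c\subset W$. Being null-homologous modulo $2$ in $U$, it is the boundary of a compact subsurface $\Sigma\subset U$. Every path from $\Sigma$ to $M\setminus U$ meets $c$, and hence meets $W$. So $\Sigma\subset W$, and the class is zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{comparison}]
We use the Whitney--Grauert theorem: a smooth manifold has a compatible real analytic structure, and smooth maps and tensors can be approximated by analytic ones in the strong $C^2$ topology (see~\cite{Grauert} and \cite[Chapter~2]{Hirsch}). Choose analytic metrics on $M$ and $N$, indexed by $n$, that converge to the given ones in $C^2$ on compact sets and are globally $(1+1/n)$-bi-Lipschitz to them. They are complete.

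Let $U^n$ be a finite union of small open coordinate disks that cover $\{r\ge1/n\}$ and have closures in $U$. Near $\overline{U^n}$, the map $f$ is a uniform limit of smooth maps whose differentials have norm at most $1+o(1)$. To obtain them, embed $N$ isometrically in a Euclidean space, mollify, and project back to $N$. A further $C^1$ approximation gives an analytic map $f_n$ with $d(f_n,f)\le1/n$ and $\|df_n\|\le1+o(1)$ on $U^n$. After multiplying the $n$th metric of $N$ by a constant tending to $1$, we may assume that $f_n$ is short. The new data satisfy the assumptions of Subsection~\ref{analytic_sec}. We mark the objects associated with them by the index $n$.

Since $r-1/n\le d(\cdot,M\setminus U^n)\le r$, we have $r_n\to r$ uniformly. The expressions whose suprema define $v_n(y)$ and $v(y)$ differ by $o(1)$, uniformly in $x\in U^n$ and $y\in N$. Points $x\notin U^n$ contribute at most $1/n$ to $v$. Hence $v_n\to v$ uniformly. In particular $R_n\to R$ and $\inf v_n\to t_0$.

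Fix $\tau>t_0$. We claim that $k_n(t)\le k$ for all $t\ge\tau$ once $n$ is large. For large $n$ we have $r_n<\tau$ on $\{r\le1/n\}$. From a point of $U\setminus U^n_t$, follow a shortest geodesic of the $n$th metric to $M\setminus U^n$, and then a shortest geodesic of the original metric to $M\setminus U$. On the first segment $r_n\le t$, and on the second $r\le1/n$. This path avoids $U^n_t$, so $H_1(U^n_t)\to H_1(U)$ is injective by Lemma~\ref{homology}.

Moreover, for large $n$ we have $U^n_t\subset U_{\tau/2}$ and $V^n_t\subset U_f$. The set $f(\overline{U_{\tau/2}})$ is a compact subset of $U_f$, so $f_n$ and $f$ are homotopic as maps $U^n_t\to U_f$. Thus the kernel of $(f_n)_*\colon H_1(U^n_t)\to H_1(V^n_t)$ embeds in the kernel of $f_*\colon H_1(U)\to H_1(U_f)$. This proves the claim.

By Proposition~\ref{analytic_prop}, for large $n$ the $n$th data satisfy~\eqref{comp_eq} on $(\tau,\infty)$ with the original number $k$. For $t\ge\tau$ the sets $U^n_t$ and $V^n_t$ stay in fixed compact sets. By Lemma~\ref{eikonal}, their indicators converge almost everywhere to those of $U_t$ and $V_t$. The area elements and the curvatures converge uniformly on compact sets. So $a_n(t)$, $b_n(t)$ and the two curvature integrals converge, pointwise and boundedly, to the corresponding quantities for $U$ and $f$. Inequality~\eqref{comp_eq} therefore passes to the limit in distributions on $(\tau,\infty)$. Since $\tau>t_0$ was arbitrary, the lemma follows.
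\end{proof}

\end{document}
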